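# A short proof of the risk properties of Tan's minimax estimator under heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a multivariate normal mean with known, unequal variances, Tan (*Bernoulli* **21** (2015) 574–603) constructed a minimax estimator by optimizing the direction of shrinkage. He showed that, over a scale class of normal priors, its Bayes risk exceeds the minimum by at most the sum of the four largest Bayes "importances" of the coordinates. The original proof uses a Karush–Kuhn–Tucker analysis and a recursion over candidate solutions. We give a direct proof of these results in full. The optimal direction is that of the Bayes rule, multiplied by weights in $(0,1]$ that sum to $p-2$. Given the weights, existence, uniqueness and the formula for the solution follow from one chain of inequalities, and the bound with four importances follows from another. As a by-product, a separate argument reduces four to two for the Bayes risk, which is best possible.

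## 1. Introduction

Shrinkage estimation of a normal mean is more delicate when the observations have unequal variances. Suppose that $X\sim \mathrm N(\theta,D)$ in dimension $p\ge3$, where $D=\operatorname{diag}(d_1,\ldots,d_p)$ is known and each $d_j>0$. An estimator $\delta$ has risk $R(\delta,\theta)=E_\theta\|\delta-\theta\|^2$. The estimator $X$ is minimax with constant risk $\operatorname{tr}(D)$, so any estimator whose risk never exceeds $\operatorname{tr}(D)$ is also minimax.

With equal variances, the estimator of James and Stein [8] is both minimax and nearly Bayes under every centered homoscedastic normal prior (Efron and Morris [6]). With unequal variances the two aims conflict, because shrinking in the direction of the Bayes rule can destroy minimaxity. Tan [13] reconciled them by optimizing the direction within a class of minimax estimators. His main results identify the unique optimal direction (Theorem 2 of [13]) and bound the risk of the resulting estimator (Theorems 3–4 and Corollary 4 of [13]).

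We prove these results by a shorter route, which rests on one change of description. Instead of searching for the index that divides the coordinates into two groups, we solve a monotone equation in one variable. Its root gives weights $b_j\in(0,1]$ with
$$
\sum_{j=1}^p(1-b_j)=2 .
$$
This identity is used twice. It bounds twice a maximum by a weighted sum, which reduces the optimization to the Cauchy–Schwarz inequality. It also gives $\sum_j(1-b_j^2)<4$, which explains why four coordinates appear in the risk bound. The same description leads to a sharper bound on the Bayes risk, although the proof of Tan's results does not depend on it.

Section 2 recalls the estimators and the existing proof. Section 3 introduces the weights and states the results, and Section 4 concludes. The Appendix contains the proofs, which assume no result from [13].

## 2. Existing estimators

Let $\pi_\Gamma$ be the prior $\mathrm N(0,\Gamma)$, where $\Gamma=\operatorname{diag}(\gamma_1,\ldots,\gamma_p)$ and $\gamma_j\ge0$. Write $R(\delta,\pi_\Gamma)$ for the Bayes risk. Write $R(\delta,\mathcal H_\Gamma)$ for the maximum risk over the hyper-rectangle $\mathcal H_\Gamma=\{\theta:\theta_j^2\le\gamma_j \text{ for all } j\}$. The Bayes rule has components $\{1-d_j/(d_j+\gamma_j)\}X_j$, and its Bayes risk is $\operatorname{tr}(D)-W$, where
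$$
w_j=\frac{d_j^2}{d_j+\gamma_j},\qquad W=\sum_{j=1}^p w_j .
$$
The number $w_j$, denoted by $d_j^*$ in [13], is the Bayes "importance" of coordinate $j$ (Berger [2]). We label the coordinates so that $w_1\ge\cdots\ge w_p$. Empty sums are 0, and $w_4=0$ if $p=3$.

For $A=\operatorname{diag}(a_1,\ldots,a_p)\neq0$ with $a_j\ge0$, Tan [13] considered
$$
\delta_A=X-\frac{c^*(A)}{\|AX\|^2}\,AX,\qquad c^*(A)=\sum_{j=1}^p d_ja_j-2\max_j d_ja_j .
$$
Multiplying $A$ by a positive scalar does not change $\delta_A$. The choice $A=D^{-1}$ gives the minimax estimator of Berger [1]. Tan's choice solves
$$
\text{maximize } c^*(A)\quad\text{subject to}\quad a_j\ge0,\quad \sum_{j=1}^p(d_j+\gamma_j)a_j^2=W. \tag{1}
$$
The solution is expressed through
$$
s_k=\sum_{j\le k}w_j^{-1},\qquad M_k=\frac{(k-2)^2}{s_k}+\sum_{j>k}w_j\qquad(3\le k\le p).
$$

Berger [2] had earlier given a more elaborate minimax estimator, one version of which has Bayes risk at most $\operatorname{tr}(D)-W+w_1+w_2$ for the specified prior. See Tan [14] for an empirical Bayes development of $\delta_A$, and Maruyama, Brown and George [9] for an approach that relaxes minimaxity.

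The only proof of Tan's results known to us is the original one. It obtains a maximizer of (1) by compactness and writes down the Karush–Kuhn–Tucker conditions. It then shows in turn that the maximizer is positive, that at least three indices attain $\max_j d_ja_j$, and that these indices form an initial segment. A two-variable problem gives the formula, and an identity for $M_k-M_{k+1}$ gives uniqueness. For the risk bounds, that identity is combined with a second recursion, a termwise maximization and a summation by parts. None of these steps is needed below.

## 3. Proposed approach

### 3.1. A sketch

The argument has three steps.

(i) Multiply the Bayes shrinkage coefficients $d_j/(d_j+\gamma_j)$ by weights $b_j=\min(1,t/w_j)$, with $t$ chosen so that $\sum_j b_j=p-2$.

(ii) Bound $2\max_j d_ja_j$ from below by $\sum_j(1-b_j)d_ja_j$. The Cauchy–Schwarz inequality then solves (1).

(iii) By Stein's identity, the reduction in risk is at least $M=\sum_jw_jb_j^2$ on $\mathcal H_\Gamma$, and at least $pM/(p-2)$ under $\pi_\Gamma$. Compare $M$ with $W$ by using $\sum_j b_j=p-2$ again.

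Clipping at a threshold is a familiar device. It describes projection onto a simplex and the proximal map of the maximum function (Held, Wolfe and Crowder [7]; Chen and Ye [3]; Perez et al. [10] for a weighted version). A similar threshold equation occurs in Pinsker [11]. Step (ii) is an instance of weak duality. Our contribution is the observation that these weights deliver both the solution of (1) and the risk bounds.

### 3.2. Constructing the estimator

The function $f(u)=\sum_j\min(1,u/w_j)$ is continuous and strictly increasing on $[0,w_1]$, with $f(0)=0$ and $f(w_1)=p$. Hence there is a unique $t\in(0,w_1)$ with $f(t)=p-2$. Define
$$
b_j=\min(1,t/w_j),\qquad \nu=\#\{j:w_j\ge t\},\qquad M=\sum_{j=1}^p w_jb_j^2 .
$$
Then $b_j=t/w_j$ for $j\le\nu$ and $b_j=1$ for $j>\nu$. The equation $f(t)=p-2$ therefore reads
$$
\sum_{j=1}^p(1-b_j)=2,\qquad\text{or}\qquad \sum_{j\le\nu}b_j=ts_\nu=\nu-2. \tag{2}
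$$
Because $ts_\nu>0$, we have $\nu\ge3$. Moreover, $M=t^2s_\nu+\sum_{j>\nu}w_j=M_\nu$.

Let $\tilde A$ be the diagonal matrix with entries $\tilde a_j=b_jd_j/(d_j+\gamma_j)$, so that
$$
d_j\tilde a_j=w_jb_j=\min(w_j,t),\qquad (d_j+\gamma_j)\tilde a_j^2=w_jb_j^2. \tag{3}
$$

**Theorem 1** (Tan [13], Theorem 2). *Let $K=(W/M_\nu)^{1/2}$.*

(i) *Problem (1) has exactly one solution, namely $A^\dagger=K\tilde A$.*

(ii) *The index $\nu\ge3$ is the largest at which $d_ja_j^\dagger$ is maximal, and $d_1a_1^\dagger=\cdots=d_\nu a_\nu^\dagger>d_ja_j^\dagger$ for $j>\nu$. Explicitly,*
$$
a_j^\dagger=K\,\frac{\nu-2}{s_\nu d_j}\quad(j\le\nu),\qquad a_j^\dagger=K\,\frac{d_j}{d_j+\gamma_j}\quad(j>\nu).
$$
*The maximum in (1) is $KM_\nu>0$.*

(iii) *The estimator $\delta_{A^\dagger}$ is minimax.*

The following facts, on which Tan's algorithm for finding $\nu$ is based, play no role in our proofs of the theorems. We record them for completeness.

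**Corollary 1** (Tan [13], Corollaries 2–3). *For $3\le k\le p-1$, we have $M_k\ge M_{k+1}$, with equality if and only if $(k-2)/s_k=w_{k+1}$. The inequality $(k-2)/s_k>w_{k+1}$ holds if and only if $k\ge\nu$. Moreover, $\tilde a_j\le d_j/(d_j+\gamma_j)$ and $c^*(\tilde A)=\sum_j(d_j+\gamma_j)\tilde a_j^2=M_\nu$.*

### 3.3. Evaluating the estimator

**Theorem 2** (Tan [13], Theorems 3–4). *Let*
$$
G=\sum_{j\ge4}w_j+\frac{w_3}{3}\quad\text{if }\nu=3,\qquad G=\sum_{j\ge5}w_j+\frac{4w_4}{\nu}\quad\text{if }\nu\ge4 .
$$
*Then*
$$
R(\delta_{A^\dagger},\pi_\Gamma)\le\operatorname{tr}(D)-\frac{p}{p-2}\,G,\qquad R(\delta_{A^\dagger},\mathcal H_\Gamma)\le\operatorname{tr}(D)-G. \tag{4}
$$

To match the form in [13], write the first bound in (4) as $\operatorname{tr}(D)-\sum_{j\ge3}w_j$ plus the remainder
$$
w_3-\frac{2}{p-2}\sum_{j\ge4}w_j-\frac{p}{p-2}\,\frac{w_3}{3}\qquad(\nu=3),
$$
$$
w_3+w_4-\frac{2}{p-2}\sum_{j\ge5}w_j-\frac{4p}{p-2}\,\frac{w_4}{\nu}\qquad(\nu\ge4).
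$$
For the second bound, the remainders are $2w_3/3$ and $w_3+w_4-4w_4/\nu$. These are Tan's bounds, except that he has $w_\nu/\nu$ where we have $w_4/\nu$. Since $w_4\ge w_\nu$ for $\nu\ge4$, ours are at least as strong. His simplified bounds, with remainders $2w_3/3$ and $w_3+w_4$, follow at once.

For scale adaptation, let $\Gamma_\alpha=\alpha(D+\Gamma)-D$ and $\alpha_0=\max_j d_j/(d_j+\gamma_j)$. Let $R^L(\mathcal H_\Gamma)$ be the minimax risk over $\mathcal H_\Gamma$ among linear estimators.

**Corollary 2** (Tan [13], Corollary 4). *Let $A^\dagger$ be computed from $\Gamma$. For every $\alpha\ge\alpha_0$,*
$$
\max\{R(\delta_{A^\dagger},\pi_{\Gamma_\alpha}),\,R(\delta_{A^\dagger},\mathcal H_{\Gamma_\alpha})\}\le\operatorname{tr}(D)-\frac W\alpha+\frac{w_1+w_2+w_3+w_4}{\alpha}.
$$
*Here $\operatorname{tr}(D)-W/\alpha$ equals both the minimum Bayes risk under $\pi_{\Gamma_\alpha}$ and $R^L(\mathcal H_{\Gamma_\alpha})$.*

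These statements comprise the main results of [13]. The threshold $t$ also yields the following improvement, which we have not found in the literature.

**Theorem 3.** *For every $\alpha\ge\alpha_0$,*
$$
R(\delta_{A^\dagger},\pi_{\Gamma_\alpha})\le\operatorname{tr}(D)-\frac1\alpha\sum_{j=1}^p\min(w_j,t)\le\operatorname{tr}(D)-\frac W\alpha+\frac{w_1+w_2}{\alpha}.
$$
*Both inequalities are equalities when $w_1=\cdots=w_p$.*

Thus Tan's estimator meets the bound known for Berger's estimator [2], and does so over the whole scale class at once. The case of equality includes the formula of Efron and Morris [6] for the James–Stein estimator.

## 4. Conclusion

The single equation $\sum_j\min(1,t/w_j)=p-2$ determines Tan's estimator, certifies that it solves (1), and accounts for its risk bounds. We have worked in the canonical diagonal setting, in which these results are stated in [13]. The preliminary risk inequality for general matrices in that paper (its Theorem 1) is not needed, and we have nothing to add to its proof.

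## Appendix

**Preparation.** We use the following case of the identity of Stein [12].

**Lemma 1.** *Let $Y_1,\ldots,Y_p$ be independent with $Y_j\sim\mathrm N(\mu_j,\sigma_j^2)$, where $\sigma_j>0$ and $p\ge3$. Let $q=\sum_ka_k^2Y_k^2$ with every $a_k>0$. Then*
$$
E\left\{\frac{(Y_j-\mu_j)Y_j}{q}\right\}=\sigma_j^2\,E\left(\frac1q-\frac{2a_j^2Y_j^2}{q^2}\right).
$$

*Proof.* Condition on the other coordinates, which are almost surely not all zero. Then $Y_j/q$ is a bounded function of $Y_j$ with bounded derivative, and integration by parts gives the conditional identity. Both sides are integrable because $E\|Y\|^{-2}<\infty$ for $p\ge3$. ∎

**Proof of Theorem 1.** By (2), the nonnegative numbers $1-b_j$ sum to 2. Hence every feasible $A$ satisfies
$$
c^*(A)\le\sum_j d_ja_j-\sum_j(1-b_j)d_ja_j=\sum_j(d_j+\gamma_j)\tilde a_ja_j\le(MW)^{1/2}. \tag{A.1}
$$
The last step is the Cauchy–Schwarz inequality together with (3). It is an equality exactly when $A$ is a positive multiple of $\tilde A$, that is, when $A=K\tilde A$. The first step is an equality for every positive multiple of $\tilde A$, because $1-b_j>0$ only where $d_j\tilde a_j$ takes its maximum value $t$. This proves (i), with maximum $(MW)^{1/2}=KM_\nu$, and shows that $c^*(\tilde A)=M$. Part (ii) is read off from (2) and (3).

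For (iii), write $\delta_{A^\dagger}=X-M\tilde AX/q$ with $q=\|\tilde AX\|^2$. Expanding the loss and applying Lemma 1 gives
$$
R(\delta_{A^\dagger},\theta)=\operatorname{tr}(D)+M^2E_\theta(q^{-1})-2M\sum_jd_j\tilde a_j\,E_\theta\left(\frac1q-\frac{2\tilde a_j^2X_j^2}{q^2}\right).
$$
Since $\sum_jd_j\tilde a_j=c^*(\tilde A)+2t=M+2t$ and $\sum_j\tilde a_j^2X_j^2=q$, this becomes
$$
\operatorname{tr}(D)-R(\delta_{A^\dagger},\theta)=M^2E_\theta(q^{-1})+4M\sum_j(t-w_jb_j)\,E_\theta\left(\frac{\tilde a_j^2X_j^2}{q^2}\right)\ge M^2E_\theta(q^{-1}), \tag{A.2}
$$
where the inequality uses $w_jb_j\le t$. The right-hand side is positive, so $\delta_{A^\dagger}$ is minimax. ∎

**Proof of Theorem 2.** First, we show that $M\ge G$. Let $m=\min(\nu,4)$. By the ordering of the $w_j$, and then by (2) and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
M-\sum_{j>m}w_j&=\sum_{j\le m}w_jb_j^2-\sum_{m<j\le\nu}w_j(1-b_j^2)\\
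&\ge w_m\Big(\sum_{j\le\nu}b_j^2-\nu+m\Big)\ge w_m\Big\{\frac{(\nu-2)^2}{\nu}-\nu+m\Big\}.
\end{aligned} \tag{A.3}
$$
The last expression is $w_3/3$ if $\nu=3$ and $4w_4/\nu$ if $\nu\ge4$, as required.

Second, for $\theta\in\mathcal H_\Gamma$ we have $E_\theta(q)=\sum_j\tilde a_j^2(d_j+\theta_j^2)\le M$. As in [13], Jensen's inequality gives $E_\theta(q^{-1})\ge1/M$. By (A.2), the risk is at most $\operatorname{tr}(D)-M\le\operatorname{tr}(D)-G$.

Third, under $\pi_\Gamma$ the marginal law of $X$ is $\mathrm N(0,D+\Gamma)$. Thus $q=\sum_jv_jZ_j^2$, where $v_j=w_jb_j^2$ and the $Z_j$ are independent standard normal variables. Let $S=\sum_jZ_j^2$, for which $E(S^{-1})=1/(p-2)$. By symmetry, $E(Z_j^2/S^2)=E(S^{-1})/p$. The Cauchy–Schwarz inequality then gives
$$
\{E(S^{-1})\}^2\le E(q^{-1})\,E(q/S^2)=E(q^{-1})\,\frac Mp\,E(S^{-1}).
$$
Hence $E(q^{-1})\ge p/\{(p-2)M\}$, an inequality that Tan obtained from a Dirichlet decomposition. Averaging (A.2) over the prior shows that the Bayes risk is at most $\operatorname{tr}(D)-pM/(p-2)\le\operatorname{tr}(D)-pG/(p-2)$. ∎

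**Proof of Corollary 1.** By the Cauchy–Schwarz inequality,
$$
M_k-M_{k+1}=\frac{(k-2)^2}{s_k}+\frac{1}{w_{k+1}^{-1}}-\frac{(k-1)^2}{s_k+w_{k+1}^{-1}}\ge0,
$$
with equality exactly when $(k-2)/s_k=w_{k+1}$. Next, $f(w_{k+1})=w_{k+1}s_k+p-k$. So $(k-2)/s_k>w_{k+1}$ is equivalent to $f(w_{k+1})<f(t)$, hence to $w_{k+1}<t$, and hence to $k\ge\nu$. The last assertions follow from $b_j\le1$, (3) and $c^*(\tilde A)=M=M_\nu$. ∎

**Proof of Corollary 2.** We use Tan's rescaling argument. For $\alpha\ge\alpha_0$, the entries of $\Gamma_\alpha$ are nonnegative. Replacing $\Gamma$ by $\Gamma_\alpha$ divides $w_j$, $t$ and $\tilde A$ by $\alpha$, and leaves $b_j$ and the estimator unchanged. The inequality follows from Theorem 2 applied to $\Gamma_\alpha$, because $G\ge W-(w_1+w_2+w_3+w_4)$.

The identification of $R^L$ is due to Donoho, Liu and MacGibbon [5], and can be seen as follows. The risk of a linear estimator is quadratic in $\theta$. Its average over the vertices of $\mathcal H_{\Gamma_\alpha}$ therefore equals its Bayes risk under $\pi_{\Gamma_\alpha}$, so $R^L$ is at least the minimum Bayes risk. The Bayes rule attains this value, because it is linear and its risk is a nondecreasing affine function of $(\theta_1^2,\ldots,\theta_p^2)$. ∎

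This completes the proof of Tan's results.

**Proof of Theorem 3.** By the rescaling above, we may take $\alpha=1$. For the second inequality, (2) gives
$$
W-\sum_j\min(w_j,t)=\sum_j(w_j-w_2)(1-b_j)+2w_2\le w_1+w_2 .
$$

For the first inequality, let $\Delta=\operatorname{tr}(D)-R(\delta_{A^\dagger},\pi_\Gamma)$. We must show that $\Delta\ge\sum_j\min(w_j,t)=M+2t$. Keep the notation $q=\sum_jv_jZ_j^2$ and put $g_j=E(v_jZ_j^2/q^2)$, so that $E(q^{-1})=\sum_jg_j$. Averaging the equality in (A.2) over the prior, and applying Lemma 1 to $1=\sum_jv_jE(Z_j^2/q)$, we obtain
$$
\Delta=M\sum_j(M+4t-4w_jb_j)g_j,\qquad 1=\sum_j(M-2v_j)g_j .
$$
Therefore
$$
\Delta-(M+2t)=2\sum_jc_jg_j,\qquad c_j=Mt-2Mw_jb_j+(M+2t)v_j. \tag{A.4}
$$

We use the standard Laplace representation of inverse moments (e.g., Cressie et al. [4]). From $q^{-2}=\int_0^\infty ue^{-uq}\,du$, we get $g_j=h(v_j)$, where
$$
h(v)=\int_0^\infty\frac{vu}{1+2vu}\prod_{k=1}^p(1+2v_ku)^{-1/2}\,du .
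$$
The integral is finite because $p\ge3$. With $v_1,\ldots,v_p$ held fixed, $h(v)$ is increasing and $h(v)/v$ is decreasing in $v>0$. Let $\bar v=Mt/(M+2t)$, which satisfies $M(t-\bar v)=2t\bar v$.

For $j\le\nu$, we have $w_jb_j=t$, so $c_j=(M+2t)(v_j-\bar v)$. Since $h$ is increasing, $c_jg_j\ge c_jh(\bar v)$. Using $\sum_{j\le\nu}v_j=t(\nu-2)$, we find
$$
\sum_{j\le\nu}c_jg_j\ge h(\bar v)\{(M+2t)t(\nu-2)-\nu Mt\}=-2t\,h(\bar v)\sum_{j>\nu}v_j .
$$

For $j>\nu$, we have $w_jb_j=v_j<t$, so $c_j=M(t-v_j)+2tv_j$. This is at least $2tv_j$, and it is at least $M(t-\bar v)=2t\bar v$ when $v_j\le\bar v$. Thus $c_j\ge2t\max(v_j,\bar v)$. The two monotonicity properties of $h$ give $g_j\ge h(\bar v)\min(v_j,\bar v)/\bar v$. Multiplying and summing,
$$
\sum_{j>\nu}c_jg_j\ge2t\,h(\bar v)\sum_{j>\nu}v_j .
$$
The last two displays show that $\sum_jc_jg_j\ge0$, so $\Delta\ge M+2t$ by (A.4).

Finally, if all $w_j$ are equal, then $\nu=p$, $b_j=(p-2)/p$ and $v_j=\bar v$. Every $c_j$ vanishes, and $\Delta=M+2t=(p-2)w_1=W-w_1-w_2$. ∎
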